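\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\bq}{\overline{q}}
\newcommand{\bv}{\overline{v}}
\newcommand{\Sk}{\mathcal{S}}

\begin{document}

\title{\textbf{The skein algebras of genus 2 via the chords of a hexagon}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's presentations of the Kauffman bracket skein algebras of the
one-holed and the closed surface of genus $2$, and of his monomial basis, over
$\mathbb{Z}[q^{\pm\frac12}]$. All the relations follow from three identities, each obtained by
resolving at most two crossings.
\end{abstract}

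\section{Introduction}

Let $R=\mathbb{Z}[q^{\pm\frac12}]$, and put $v=q^{\frac12}$, $\bv=v^{-1}$, $\bq=q^{-1}$,
$\alpha=q+\bq$. The {\it Kauffman bracket skein algebra} $\Sk(F)$ of an oriented surface $F$ is
spanned over $R$ by the isotopy classes of framed links in $F\times[0,1]$, subject to two rules.
A trivial circle equals $-\alpha$. A crossing equals $v$ times the resolution in which the upper
strand turns left, plus $\bv$ times the other resolution. In a product, the first factor is placed
on top.

Describing this algebra is Problem 1.92 (J) of \cite{Ki97}. Write $\Sigma_{g,k}$ for the surface of
genus $g$ with $k$ holes. Bullock and Przytycki \cite{BP00} treated $\Sigma_{0,k}$ for $k\le4$ and
$\Sigma_{1,k}$ for $k\le 2$, and $\Sigma_{0,5}$ was treated in \cite{CL,Ch25}. Over a field of
rational functions, a presentation of $\Sk(\Sigma_{2,0})$ comes from \cite{Ar,CS}. Chen \cite{Ch26}
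found presentations of $\Sk(\Sigma_{2,1})$ and $\Sk(\Sigma_{2,0})$ over $R$. Kim, L\^e and Yu
\cite{KLY} have since given an algorithm for all surfaces. Run on a computer, it produces a
different presentation for $\Sigma_{2,1}$; their additional relations for $\Sigma_{2,0}$ are
described but not written out. In this paper we reprove the three theorems of \cite{Ch26}, with
their explicit relations, by hand.

Take a disk $D$ with eight disjoint boundary arcs labeled $1,2,1,2,3,4,3,4$ in this order, and glue
equally labeled arcs to form $\Sigma_{2,1}$. Let $x_k$ be the loop based in $D$ that leaves through
the first arc labeled $k$ and returns through the second. The $x_k$ freely generate
$\pi_1(\Sigma_{2,1})$, and the boundary is
\begin{equation}\label{eq:boundary}
x_1x_2^{-1}x_1^{-1}x_2\,x_3x_4^{-1}x_3^{-1}x_4 .
\end{equation}
Let $t_{12}$ and $t_{34}$ be the simple loops freely homotopic to $x_1x_2^{-1}$ and $x_3x_4^{-1}$.
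For all other $1\le i_1<\dots<i_r\le4$, let $t_{i_1\cdots i_r}$ be the simple loop freely homotopic
to $x_{i_1}\cdots x_{i_r}$. These $15$ loops form Chen's set $\mathcal{G}$. Put $t_0=t_{1234}$ and
\[
t'_{12}=vt_1t_2-qt_{12},\qquad t'_{34}=vt_3t_4-qt_{34}.
\]
As in \cite{Ch26}, the orientation is such that $t_{12}$ is the resolution of $t_1t_2$ with
coefficient $v$.

We match $\mathcal{G}$ with the chords $[ij]=[ji]$ of a hexagon with vertices
$1,\dots,6\in\mathbb{Z}/6$:
\begin{equation}\label{eq:dict}
\begin{array}{llllll}
{[12]}=t_1,&[23]=t_2,&[34]=t_{14},&[45]=t_3,&[56]=t_4,&[61]=t_{23},\\
{[13]}=t_{12},&[24]=t_{124},&[35]=t_{134},&[46]=t_{34},&[51]=t_{234},&[62]=t_{123},\\
{[14]}=t_{24},&[25]=t_0,&[36]=t_{13}.
\end{array}
\end{equation}
A sequence of distinct vertices is {\it cyclic} if it respects the cyclic order of the hexagon.
Let $\sigma$ act on chords by $i\mapsto i+3$. Let $\tau$ act on chords by $i\mapsto4-i$ and on
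scalars by $v\mapsto\bv$. Both keep the order of the factors in a product. We call
$\sigma,\tau,\sigma\tau$ the {\it symmetries}.

\begin{thm}[{\cite[Theorem 1.1]{Ch26}}]\label{thm:one}
The $R$-algebra $\Sk(\Sigma_{2,1})$ has a presentation with generators $\mathcal{G}$ and the
following relations.

{\rm(I)} Commuting relations: disjoint chords commute.

{\rm(II)} Commutator relations: for cyclic sequences $ijk$ and $ijkl$,
\begin{align}
[ij][jk]&=\bq[jk][ij]+(v-\bv^3)[ik],\label{eq:C1}\\
[ik][jl]&=[jl][ik]+(q-\bq)\big([jk][li]-[ij][kl]\big).\label{eq:C2}
\end{align}

{\rm(III)} Reduction relations: the following, and their images under the symmetries.
\begin{align}
t_{13}t_{24}&=qt_{12}t_{34}+\bq t_{14}t_{23}+t_1t_4t_{23}+t_2t_3t_{14}
 -v(t_1t_{234}+t_3t_{124})\nonumber\\
&\quad-\bv(t_2t_{134}+t_4t_{123})+2t_0,\label{eq:R1}\\
t_{13}t_{234}&=vt_3t_0+\bq t_{23}t_{134}-\bv t'_{34}t_{123}-qt_1t_3t_{234}
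 +t_1t'_{34}t_{23}-2qt_{124}\nonumber\\
&\quad+vt_2t_{14}+v^3t_1t_{24}+qt_4t_{12},\label{eq:R2}\\
t_{123}t_{124}&=\bv t_{12}t_0+\bv^3(t_1t_{23}t_{124}+t_2t_{14}t_{123}
 -t_{14}t'_{12}t_{23}-t_1t_{134})\nonumber\\
&\quad-vt_2t_{234}-\bq t_{24}t_{23}-\bq^2t_{13}t_{14}+2vt_{34}-t_3t_4,\label{eq:R3}\\
t_{123}t_{134}&=qt_{13}t_0+v^5(t_1t_{124}+t_3t_{234})-v^3(t'_{12}t_{14}+t'_{34}t_{23})
 -2q^3t_{24}-q^2t_2t_4,\label{eq:R4}\\
t_{123}t_{234}&=(\bq t_{23}+t_2t_3)t_0+t'_{12}t'_{34}t_{23}-qt_3t'_{12}t_{234}
 -\bq t_2t'_{34}t_{123}-vt_2t_{124}\nonumber\\
&\quad-\bv t_3t_{134}+v^3t'_{12}t_{24}+\bv^3t'_{34}t_{13}+2t_{14}+qt_1t_4,\label{eq:R5}\\
t_{123}t_0&=(vt_1t_{23}+t_3t_{12}+\bv t_2t_{13})t_0
 -(\bv t'_{12}t_{23}+\bq^2t_{13}+\bq t_1t_3)t_{134}\nonumber\\
&\quad-q^2t_{23}t_{234}+v^3t'_{12}t_{124}
 -t_2(t'_{12}t_{14}+t'_{34}t_{23}+vt_2t_4+v^3t_{24})\nonumber\\
&\quad-t_3t'_{34}+\bv t_1t_{14}+v^3\alpha t_4,\label{eq:R6}\\
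t_{123}^2&=(vt_1t_{23}+\bv t_2t_{13}+t_3t_{12})t_{123}-\bv t'_{12}t_{23}t_{13}
 +\bq t'_{12}t_{12}-\bq t_1t_3t_{13}\nonumber\\
&\quad-qt_2t_3t_{23}-\bq^2t_{13}^2-q^2t_{23}^2-t_1^2-t_2^2-t_3^2+\alpha^2,\label{eq:R7}\\
t_0^2&=(vt_1t_{234}+\bv t_4t_{123}-\bq t_{14}t_{23}-t_1t_4t_{23})t_0
 +t_{14}t_{123}t_{234}\nonumber\\
&\quad+(\bv^3t_1t_{23}-\bq^2t_{123})t_{123}+(v^3t_4t_{23}-q^2t_{234})t_{234}
 -qt_1t_4t_{14}\nonumber\\
&\quad-t_{14}^2-t_{23}^2-\bq^2t_1^2-q^2t_4^2+\alpha^2.\label{eq:R8}
\end{align}
\end{thm}

The lists (I) and (II) of \cite{Ch26} are the relations above, written out through
\eqref{eq:dict}. The one difference is that for the pair $t_{13},t_0$ (and its image under $\tau$),
Chen uses \eqref{eq:R4} to eliminate $t_{123}t_{134}$ from \eqref{eq:C2}. This does not change the
ideal, and gives
\begin{align}
t_{13}t_0&=\bq^2t_0t_{13}+(q-\bq^3)t_2t_4+(v-\bv^3)(t'_{12}t_{14}+t'_{34}t_{23})\nonumber\\
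&\quad+(\bv-v^3)(t_1t_{124}+t_3t_{234})+2(q^2-1)t_{24}.\label{eq:C3}
\end{align}

\begin{thm}[{\cite[Theorem 1.2]{Ch26}}]\label{thm:basis}
Let $\mathcal{A}$ be the set of monomials $t_{13}^kg$ with $g\in\{1,t_0,t_{123},t_{134}\}$ and
$t_{24}^kg$ with $g\in\{1,t_0,t_{124},t_{234}\}$, where $k\ge0$. Then
\[
\mathcal{C}=\big\{t_1^{i_1}t_2^{i_2}t_3^{i_3}t_4^{i_4}\,a\,
t_{12}^{j_1}t_{23}^{j_2}t_{34}^{j_3}t_{14}^{j_4}\colon
i_1,\dots,i_4,j_1,\dots,j_4\ge0,\ a\in\mathcal{A}\big\}
\]
is an $R$-basis of $\Sk(\Sigma_{2,1})$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Ch26}}]\label{thm:closed}
A presentation of $\Sk(\Sigma_{2,0})$ is obtained by adding $16$ relations to those of Theorem
\ref{thm:one}. They are
\begin{align}
t_{12}t'_{12}-t_{34}t'_{34}&=\bq t_1^2+qt_2^2-\bq t_3^2-qt_4^2,\label{eq:S0}\\
t_{12}t_{124}&=qt_2t_{24}+\bq t_1t_{14}+2t_4,\label{eq:S56}\\
t_{12}t_0&=qt_2t_{234}+\bq t_1t_{134}+2t'_{34},\label{eq:S46}\\
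t_4t_{134}&=t_2t_{123}+q(t'_{34}t_{14}-t'_{12}t_{23}),\label{eq:S36}\\
t_1t_{234}-t_3t_{124}&=\bq(t_2t_{134}-t_4t_{123})
 +\bv(t_1t_4t_{23}-t_2t_3t_{14}),\label{eq:S25}\\
t_3t_0&=\bq t'_{34}t_{123}-\bv t_1t'_{34}t_{23}+vt_1t_3t_{234}-qt_1t_{24}
 +t_2t_{14},\label{eq:S24}\\
t_{34}t'_{34}t_{14}&=(\bq t_3^2+qt_4^2)t_{14}+\bv(t'_{34}t_{13}-t_2t_{124})
 +v(t'_{12}t_{24}-t_3t_{134})+2t_1t_4,\label{eq:S34}
\end{align}
together with the images of \eqref{eq:S56}, \eqref{eq:S24} under all symmetries, of \eqref{eq:S46},
\eqref{eq:S34} under $\sigma$, and of \eqref{eq:S36} under $\tau$.
\end{thm}

\begin{rmk}
The coefficient $\bv$ in \eqref{eq:S25} is printed as $q^{\frac12}$ in \cite{Ch26}. This is a
misprint: the equation $z_1=z_2$ from which the relation is derived there also gives $\bv$.
\end{rmk}

Section 2 proves Theorems \ref{thm:one} and \ref{thm:basis}. We realize \eqref{eq:dict} in a double
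cover of the sphere branched at six points. The relations \eqref{eq:R1}--\eqref{eq:R6} then come
from the single identity \eqref{eq:cross}, and \eqref{eq:R7}, \eqref{eq:R8} are two rotations of one
consequence of \eqref{eq:bigon}. This replaces the pictorial computations of \cite{Ch26}. Linear
independence follows by counting multicurves, so we do not need the basis of the character ring
that is obtained in \cite{Ch25} from a Gr\"obner basis. Section 3 proves Theorem \ref{thm:closed}.
Both there and in the proof of generation, invariance under Dehn twists replaces the shortening and
enumeration of arcs and loops.

Several ingredients are known. The relations (I), (II) are those of the Nelson--Regge algebra, whose
realization by curves is due to Nelson--Regge and Chekhov--Fock; see \cite{CNR}, and \cite{FW} for
the classical picture. Identities of the kind in Lemma \ref{lem:rules} go back to \cite{BP00}. For
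the closed surface, fifteen generators with a symmetry of order six, and relations of the shape
\eqref{eq:cross}, appear in \cite{Ar}. Proving generation by Dehn twists is an idea of Santharoubane
\cite{Sa}, and Hilbert series were used for $\Sigma_{0,5}$ in \cite{CL}. Lemma \ref{lem:span} is
Chen's reduction argument, with new weights that remove its case analysis.

\begin{nota}
We write $\Sigma=\Sigma_{2,1}$ and regard its hole as a puncture. A {\it multicurve} is an isotopy
class of disjoint unions of simple loops, none of which bounds a disk. We use the following
standard facts, along with the change of coordinates principle \cite[Section 1.3]{FM}.
\begin{enumerate}
\item The multicurves form an $R$-basis of the skein algebra \cite[Theorem 2.3]{Pr99}.
\item On an ideally triangulated surface, intersection numbers identify multicurves with the
labelings of the edges by nonnegative integers such that, in each triangle, the labels have even
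sum and satisfy the triangle inequalities.
\item An isomorphism between the fundamental groups of two once-punctured surfaces of genus $2$
that preserves the peripheral conjugacy class up to inversion is induced by a homeomorphism
(Dehn--Nielsen--Baer, \cite[Theorem 8.8]{FM}).
\item The mapping class group ${\rm Mod}(\Sigma)$ is generated by the Dehn twists about a chain of
five curves, that is, curves of which consecutive ones meet once and the others are disjoint
(Humphries; see \cite[Section 4.4]{FM} or \cite{Wa}).
\end{enumerate}
\end{nota}

\section{The skein algebra of $\Sigma_{2,1}$}

\subsection{Fundamentals}

Place the vertices $1,\dots,6$ of a regular hexagon counterclockwise on the unit circle. Let
$\widehat\Sigma\cong\Sigma_{2,0}$ be the double cover of the Riemann sphere branched at them, and let
$0_\pm$, $\infty_\pm$ be the points over $0$, $\infty$. Until the identification with $\Sigma$ is
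made in Lemma \ref{lem:model}, we work in the skein algebra of $\widehat\Sigma\setminus\{\infty_+\}$.

An embedded arc in the plane that joins two vertices and avoids the others has a simple loop as its
preimage. For a cyclic sequence $i_0\cdots i_r$ with $r\ge1$, consider the arc that runs
counterclockwise near the unit circle from $i_0$ to $i_r$, passing outside $i_1,\dots,i_{r-1}$ and
inside the other vertices on its way. Denote its preimage by $[i_0\cdots i_r]$. Thus $[ij]=[ji]$ is
the preimage of a chord. Put
\[
b_{mn}=[m,m+1,\dots,n]\qquad(m\ne n).
\]
For a nonempty set $I$ of vertices, let $s_I$ be the full preimage of the boundary of a thin
neighborhood of the convex hull of $I$. For instance, $s_i=-\alpha$ and $s_{ij}=[ij]^2$.

\begin{lem}\label{lem:rules}
Let $U,V$ stand for nonempty sequences of vertices.

{\rm(a)} If $UjV$ is cyclic, then
\begin{equation}\label{eq:split}
[UjV]=v[Uj][jV]-q[UV]=\bv[jV][Uj]-\bq[UV].
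\end{equation}

{\rm(b)} If $iUj$ is cyclic, then
\begin{equation}\label{eq:bigon}
[ij][iUj]=qs_{Uj}+\bq s_{iU}+s_U+s_{iUj},
\end{equation}
and the same holds for $[iUj][ij]$ with $q$ and $\bq$ interchanged.

{\rm(c)} If $ijkl$ is cyclic and $m,n$ are the remaining vertices, then the two components of
$s_{ijkl}$ are $b_{mn}$ and $b_{nm}$, and
\begin{equation}\label{eq:cross}
[ik][jl]-q[jk][li]-\bq[ij][kl]=b_{mn}+b_{nm}.
\end{equation}
\end{lem}

\begin{proof}
When two arcs end at the same vertex, their preimages cross once over it. The two resolutions of
this crossing are the preimages of the two ways of pushing the union of the arcs off the vertex.
For a traveler arriving along the upper arc, the resolution with coefficient $v$ leaves the vertex
on the right.

(a) This rule gives $[Uj][jV]=v[UV]+\bv[UjV]$ and $[jV][Uj]=\bv[UV]+v[UjV]$.

(b) The two arcs bound a disk whose interior contains exactly the vertices in $U$. Apply the rule at
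both ends. The resolution with coefficient $v$ puts $j$ inside the disk, and $i$ outside.

(c) The chords $ik$ and $jl$ cross once, so their preimages cross twice. Resolving the two crossings
in the same way gives $q[jk][li]+\bq[ij][kl]$. The two mixed resolutions are the boundary components
of a regular neighborhood of $[ik]\cup[jl]$, that is, the components of $s_{ijkl}$.

It remains to identify these components. Outside the circle defining $s_{ijkl}$, the sphere is a
disk with two branch points. Its preimage is an annulus $W$ containing $\infty_+$, and both $b_{mn}$
and $b_{nm}$ are cores of $W$. In the punctured surface, a core is isotopic to the component of
$\partial W$ on the side away from $\infty_+$. The arcs under $b_{mn}$ and $b_{nm}$ together separate
$\infty$ from the circle, so there is a path from $\infty$ to the circle that crosses one of them
once and misses the other. Its lift from $\infty_+$ ends on a component of $\partial W$ that is
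separated from $\infty_+$ by exactly one of the two cores. Hence the cores give different components
of $\partial W$.
\end{proof}

\begin{lem}\label{lem:model}
There is an orientation-preserving homeomorphism $\widehat\Sigma\setminus\{\infty_+\}\to\Sigma$
under which \eqref{eq:dict} holds.
\end{lem}

\begin{proof}
The preimage of the segment from $0$ to the vertex $i$ is an edge $e_i$ from $0_+$ to $0_-$, and
$[ij]$ is homotopic to $e_ie_j^{-1}$. The six edges cut $\widehat\Sigma$ into two disks, with
boundaries $e_1e_2^{-1}e_3e_4^{-1}e_5e_6^{-1}$ and $e_1^{-1}e_2e_3^{-1}e_4e_5^{-1}e_6$. Label $0_\pm$
so that the second disk contains $\infty_+$. Collapse the diagonal of the first disk that is
homotopic to $e_1e_2^{-1}e_3$. The $e_i$ become loops, and the fundamental group becomes
$\langle e_1,\dots,e_6\mid e_1e_2^{-1}e_3,\ e_4^{-1}e_5e_6^{-1}\rangle$. The assignment
\[
(e_1,\dots,e_6)\mapsto\big(x_2,\ x_1x_2,\ x_1,\ x_4^{-1},\ (x_3x_4)^{-1},\ x_3^{-1}\big)
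\]
is an isomorphism onto $\pi_1(\Sigma)$. It sends the peripheral word to
$x_2^{-1}x_1x_2x_1^{-1}x_4^{-1}x_3x_4x_3^{-1}$, whose inverse is conjugate to \eqref{eq:boundary}, so
it is induced by a homeomorphism. The images of the $e_ie_j^{-1}$ are the classes listed in
\eqref{eq:dict}. The orientation is preserved because $[13]$ is the resolution of $[12][23]$ with
coefficient $v$.
\end{proof}

From now on $\Sigma=\widehat\Sigma\setminus\{\infty_+\}$. By \eqref{eq:split}, $t'_{12}=[123]$ and
$t'_{34}=[456]$. The rotation $\sigma$ and the reflection $\tau$ of the hexagon lift to
homeomorphisms of $\Sigma$. They therefore act as ring automorphisms of $\Sk(\Sigma)$, with
$\tau(v)=\bv$.

Let $T_i$ be the Dehn twist about the side $[i,i+1]$, in the direction for which
\begin{equation}\label{eq:twist}
[i,i+1]\,c=vT_i(c)+\bv T_i^{-1}(c)
\end{equation}
for each simple loop $c$ meeting $[i,i+1]$ once. Five consecutive sides form a chain, so the $T_i$
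generate ${\rm Mod}(\Sigma)$. The next statement is a special case of a theorem of Bullock
\cite{Bu99}.

\begin{prop}\label{prop:gen}
The subalgebra $\mathcal{T}$ generated by $\mathcal{G}$ is all of $\Sk(\Sigma)$.
\end{prop}

\begin{proof}
A chord $c$ is fixed by $T_i$ unless it shares exactly one vertex with $[i,i+1]$. In that case one of
the two loops on the right of \eqref{eq:twist} is a chord, so both lie in $\mathcal{T}$. Hence
$\mathcal{T}$ is invariant under ${\rm Mod}(\Sigma)$. By \eqref{eq:split} and induction,
$\mathcal{T}$ contains every $[i_0\cdots i_r]$. By \eqref{eq:bigon} and induction, it contains every
$s_I$. A nontrivial simple loop is nonseparating, or bounds a one-holed torus, or is peripheral, so
it lies in the orbit of $[12]$, $s_{123}$ or $s_{12345}$. Thus $\mathcal{T}$ contains all
multicurves.
\end{proof}

\subsection{Verifying the relations}\label{sec:verify}

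Disjoint chords have disjoint preimages, which gives (I). Equating the two expressions
\eqref{eq:split} for $[ijk]$ gives \eqref{eq:C1}. Comparing \eqref{eq:cross} for $ijkl$ and for
$jkli$ gives \eqref{eq:C2}.

\begin{proof}[Proof of \eqref{eq:R1}--\eqref{eq:R6}]
Six cases of \eqref{eq:cross} are
\begin{align}
t_{13}t_{24}-qt_{12}t_{34}-\bq t_{14}t_{23}&=[5612]+\sigma[5612],\label{eq:P1}\\
t_{13}t_{234}-qt_4t_{12}-\bq t_{23}t_{134}&=[234]+[45612],\label{eq:P2}\\
t_{12}t_0-qt_2t_{234}-\bq t_1t_{134}&=t'_{34}+[61234],\label{eq:P3}\\
t_{13}t_0-qt_2t_4-\bq t_{123}t_{134}&=[1234]+\sigma[1234],\label{eq:P4}\\
t_{123}t_{234}-qt_1t_4-\bq t_{23}t_0&=t_{14}+[456123],\label{eq:P5}\\
t_{12}t_{124}-qt_2t_{24}-\bq t_1t_{14}&=t_4+[612345].\label{eq:P6}
\end{align}
Expand the right sides by \eqref{eq:split}:
\begin{align*}
[234]&=vt_2t_{14}-qt_{124},\\
[1234]&=vt'_{12}t_{14}-q[124]=vt'_{12}t_{14}-v^3t_1t_{124}+q^2t_{24},\\
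[6123]&=\tau[1234]=\bv t'_{12}t_{23}-\bv^3t_2t_{123}+\bq^2t_{13},\\
[5612]&=vt_4[612]-q[512]=t_1t_4t_{23}-\bv t_4t_{123}-vt_1t_{234}+t_0,\\
[45612]&=vt'_{34}[612]-vt_1[451]+[452]\\
&=t'_{34}(t_1t_{23}-\bv t_{123})-t_1(qt_3t_{234}-v^3t_{24})+vt_3t_0-qt_{124},\\
[61234]&=(\bq t_{14}t'_{12}-\bv^3[124])t_{23}-\bv[623]t_{14}+[624]\\
&=(\bq t_{14}t'_{12}-\bq t_1t_{124}+\bv t_{24})t_{23}-(\bq t_2t_{123}-\bv^3t_{13})t_{14}
 +vt_{123}t_{124}-qt_{34},\\
[456123]&=vt'_{34}[6123]-vt'_{12}[451]+\bv t_2[452]-\bq[453]\\
&=vt'_{34}[6123]-t'_{12}(qt_3t_{234}-v^3t_{24})+t_2(t_3t_0-vt_{124})-\bv t_3t_{134}+t_{14},\\
[612345]&=\bv t_3[61234]-\bv[6123]t_{134}+v[612]t_0-q[615]\\
&=\bv t_3[61234]-\bv[6123]t_{134}+(t_1t_{23}-\bv t_{123})t_0-v^3t_{23}t_{234}+q^2t_4.
\end{align*}
After substitution, \eqref{eq:P1}--\eqref{eq:P5} are \eqref{eq:R1}--\eqref{eq:R5}, in this order;
only commuting factors have to be interchanged. In \eqref{eq:P6}, take the value of $[61234]$ from
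\eqref{eq:P3} and solve for $t_{123}t_0$:
\begin{align*}
t_{123}t_0&=vt_1t_{23}t_0+t_3(t_{12}t_0-qt_2t_{234}-\bq t_1t_{134}-t'_{34})-[6123]t_{134}\\
&\quad-q^2t_{23}t_{234}-vt_{12}t_{124}+v^3t_2t_{24}+\bv t_1t_{14}+v^3\alpha t_4.
\end{align*}
Here $-[6123]t_{134}$ contains the term $\bv^3t_2t_{123}t_{134}$. Rewriting it by \eqref{eq:R4} and
using $qt_2t_1-vt_{12}=v^3t'_{12}$, we get \eqref{eq:R6}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:R7} and \eqref{eq:R8}]
Let $ijklmn$ be cyclic. Lemma \ref{lem:rules} (b) gives
\[
[ijkl][il]=qs_{ijk}+\bq s_{jkl}+[jk]^2+s_{ijkl},\qquad
s_{ijk}=[ijk][ik]-q[ij]^2-\bq[jk]^2+\alpha.
\]
By Lemma \ref{lem:rules} (c), $s_{ijkl}=[mn](p-[mn])$, where $p$ is the left side of
\eqref{eq:cross}. Therefore
\[
[ijkl][il]=q[ijk][ik]+\bq[jkl][jl]-q^2[ij]^2-[jk]^2-\bq^2[kl]^2+\alpha^2+[mn](p-[mn]).
\]
For $ijkl=6123$ and $ijkl=5612$ this reads
\begin{align*}
[6123]t_{13}&=(vt_1t_{23}-t_{123})t_{123}+\bq t'_{12}t_{12}-q^2t_{23}^2-t_1^2-\bq^2t_2^2+\alpha^2\\
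&\quad+t_3(t_{12}t_{123}-qt_2t_{23}-\bq t_1t_{13}-t_3),\\
[5612]t_0&=(v^3t_4t_{23}-q^2t_{234})t_{234}+(\bv^3t_1t_{23}-\bq^2t_{123})t_{123}
 -q^2t_4^2-t_{23}^2-\bq^2t_1^2+\alpha^2\\
&\quad+t_{14}(t_{123}t_{234}-qt_1t_4-\bq t_{23}t_0-t_{14}).
\end{align*}
Insert the expansions of $[6123]$ and $[5612]$. The second equation becomes \eqref{eq:R8}. The first
becomes \eqref{eq:R7}, since $\bv^3t_{123}t_{13}=\bv t_{13}t_{123}+(\bq^2-1)t_2$ by \eqref{eq:C1}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:one} and \ref{thm:basis}}

Let $\mathcal{U}$ be the algebra presented in Theorem \ref{thm:one}. We have constructed a surjection
$\mathcal{U}\to\Sk(\Sigma)$. Both theorems follow once we show that $\mathcal{C}$ spans $\mathcal{U}$
and is linearly independent in $\Sk(\Sigma)$.

Give $t_{i_1\cdots i_r}$ degree $r$. Let $\mathcal{U}_n$ be the span of the monomials of degree at
most $n$, and let $\mathcal{C}_n$ be the set of monomials in $\mathcal{C}$ of degree at most $n$.

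\begin{lem}\label{lem:span}
$\mathcal{C}_n$ spans $\mathcal{U}_n$.
\end{lem}

\begin{proof}
It suffices to show that $\mathcal{C}$ spans
${\rm gr}\,\mathcal{U}=\bigoplus_n\mathcal{U}_n/\mathcal{U}_{n-1}$. We work in this algebra, so we
drop from each relation the terms of lower degree than its left side.

Call $t_1,\dots,t_4$ {\it special} and the other generators {\it ordinary}. Give the ordinary
generators the following {\it weights}:
\[
t_{12},t_{23},t_{34},t_{14}\colon0,\qquad t_{13},t_{24}\colon4,\qquad
t_{123},t_{124},t_{134},t_{234}\colon6,\qquad t_0\colon7.
\]
Let $B_h$ be the span of the monomials in ordinary generators of total weight at most $h$. Let $P$ be
the span of the monomials $t_1^{i_1}t_2^{i_2}t_3^{i_3}t_4^{i_4}$, and put $M_h=PB_h$, so that
$M_{-1}=0$. We make three observations.

(i) {\it Reordering an ordinary monomial of weight $h$ multiplies it by a unit, modulo $B_{h-1}$.}
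In \eqref{eq:C1}, the subscripts of the generator $[ik]$ form the symmetric difference of those of
$[ij]$ and $[jk]$. If the last two are ordinary, their subscripts overlap, so the term $[ik]$ is
dropped. Up to symmetry there are six crossing pairs. The generator $t_{12}$ commutes with $t_0$ and
$t_{123}$, and $t_{13}t_0=\bq^2t_0t_{13}$ by \eqref{eq:C3}. The commutators of $(t_{13},t_{24})$,
$(t_{13},t_{234})$, $(t_{123},t_{234})$ are multiples of $t_{12}t_{34}-t_{14}t_{23}$,
$t_{23}t_{134}$, $t_{23}t_0$, respectively, and these have smaller weight.

(ii) {\it We have ${\rm gr}\,\mathcal{U}=\bigcup_hM_h$ and $M_h=QB_h$, where $Q$ is the subalgebra
generated by $t_1,t_2,t_{12},t_3,t_4,t_{34}$.}
A special generator is a side of the hexagon and crosses no chord. Interchanging it with an adjacent
factor thus multiplies a monomial by a unit, up to a monomial with fewer factors. Induction on the
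number of factors gives the first claim. The generators of $Q$ are the sides of two disjoint
triangles, so the same induction works inside $Q$ and gives $Q\subset PB_0$.

(iii) {\it If the left side of a reduction relation has weight $w$, then it lies in $M_{w-1}$.}
For \eqref{eq:R1}--\eqref{eq:R8} we have $w=8,10,12,12,12,13,12,14$, and the right sides lie in
$QB_h$ for $h=7,7,7,11,7,11,10,13$, respectively. This is visible term by term, except for
$t_{14}t'_{12}t_{23}$ in \eqref{eq:R3}. That term lies in $QB_6$, because $t_{14}$ commutes with $t_1$
and $t_{14}t_2=qt_2t_{14}+(\bv-v^3)t_{124}$. The symmetries preserve $Q$ and $B_h$.

Now we show by induction on $h$ that $M_h$ lies in the span of $\mathcal{C}$. Let $u$ be an ordinary
monomial of weight $h$. Suppose two of its factors form the left side of a reduction relation, of
weight $w$. Moving them to the front by (i), we get
\[
Pu\subset PM_{w-1}B_{h-w}+M_{h-1}\subset M_{h-1}
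\]
by (iii) and (ii). The left sides of the reduction relations cover all products of two generators of
positive weight, up to order, except
\[
t_{13}^2,\quad t_{13}t_0,\quad t_{13}t_{123},\quad t_{13}t_{134},\quad
t_{24}^2,\quad t_{24}t_0,\quad t_{24}t_{124},\quad t_{24}t_{234}.
\]
So if $u$ has no such pair of factors, its factors of positive weight form an element of
$\mathcal{A}$, up to order. By (i), $Pu$ then lies in the span of $\mathcal{C}$ modulo $M_{h-1}$.
\end{proof}

\begin{lem}\label{lem:indep}
$\mathcal{C}$ is $R$-linearly independent in $\Sk(\Sigma)$.
\end{lem}

\begin{proof}
Since $\Sk(\Sigma)$ is free, a linear relation can be divided by any power of $v+1$ that divides all
its coefficients. It is therefore enough to prove independence over $\mathbb{Z}$ in
$\overline{\Sk}=\Sk(\Sigma)/(v+1)$. In this ring, crossing changes and framings have no effect. So a
word $w$ in the $x_k^{\pm1}$ defines an element $\langle w\rangle$ that depends only on its conjugacy
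class, and $\langle g\rangle\langle h\rangle=-\langle gh\rangle-\langle gh^{-1}\rangle$.

Let $F_n\subset\overline{\Sk}$ be the image of $\mathcal{U}_n$. The classical reduction of traces
shows that $\langle w\rangle\in F_n$ when $w$ has length $n$. Indeed, by induction on $n$ and the last
identity, this assertion is unaffected by rotating $w$ or inverting a proper subword. Hence it is
unaffected by inverting a letter or transposing adjacent letters. These moves lead to a word that
either contains $x_kx_k^{-1}$ or represents a generator.

The four glued arcs of $D$ and five diagonals of $D$ form an ideal triangulation of $\Sigma$. If a
multicurve meets the $k$-th glued arc $n_k$ times, call $n=n_1+\dots+n_4$ its degree. By the previous
paragraph, it lies in $F_n$. Now $F_n$ is spanned by $\mathcal{C}_n$, and multicurves are independent
in $\overline{\Sk}$. So it suffices to check that there are exactly $\#\mathcal{C}_n$ multicurves of
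degree at most $n$.

Let $V_m$ be the irreducible ${\rm SL}_2(\mathbb{C})$-module of dimension $m+1$. The condition on the
labels of a triangle is the Clebsch--Gordan rule. Thus the number of multicurves with given
$n_1,\dots,n_4$ is the dimension of the invariants in $\bigotimes_k(V_{n_k}\otimes V_{n_k})$. Write
characters in the variable $z$ for which ${\rm ch}\,V_2=z+1+z^{-1}$. The dimension of the invariants
is the constant term of $1-z$ times the character, and
\[
\sum_{m\ge0}({\rm ch}\,V_m)^2y^m=\frac{1+y}{(1-y)(1-yz)(1-y/z)}.
\]
Hence multicurves, counted by degree, have the generating function
\begin{align*}
&\Big(\frac{1+y}{1-y}\Big)^4\sum_{m\ge0}\binom{m+3}{3}
 \left(\binom{m+3}{3}y^{2m}-\binom{m+4}{3}y^{2m+1}\right)\\
&\quad=\Big(\frac{1+y}{1-y}\Big)^4\,\frac{(1+9y^2+9y^4+y^6)-(4y+12y^3+4y^5)}{(1-y^2)^7}\\
&\quad=\frac{1}{(1-y)^4(1-y^2)^4}\cdot\frac{(1+y^2)(1+y^4)+4y^3}{1-y^2}.
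\end{align*}
The last factor is the generating function of $\mathcal{A}$, so the product is that of $\mathcal{C}$.
\end{proof}

This proves Theorems \ref{thm:one} and \ref{thm:basis}.

\section{The skein algebra of $\Sigma_{2,0}$}

Filling in $\infty_+$ gives a surjection of algebras $\Sk(\Sigma)\to\Sk(\widehat\Sigma)$. Let $K$ be
its kernel. Put $d_{mn}=b_{mn}-b_{nm}$, and let $J$ be the two-sided ideal generated by the $d_{mn}$.

\begin{lem}\label{lem:kernel}
The two-sided ideal $J'$ generated by $J$ and $s_{123}-s_{456}$ equals $K$.
\end{lem}

\begin{proof}
Call two disjoint simple loops {\it neighbors} if they bound an annulus in $\widehat\Sigma$ that
contains $\infty_+$. There are three ${\rm Mod}(\Sigma)$-orbits of unordered pairs of neighbors,
according as the loops are nonseparating, separating and essential, or trivial in $\widehat\Sigma$.
They are represented by $\{b_{56},b_{65}\}$, by $\{s_{123},s_{456}\}$, and by the peripheral loop
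$\partial$ together with a trivial circle. In particular $J'\subset K$.

We first show that $J$ is invariant under ${\rm Mod}(\Sigma)$. By Lemma \ref{lem:rules} (c), the side
$[i,i+1]$ can be made disjoint from $b_{mn}$ and $b_{nm}$ unless exactly one of $m,n$ is an endpoint
of it. So we need only consider $d_{mi}$ and $d_{m,i+1}$ with $m\ne i,i+1$. Comparing
\eqref{eq:split} with \eqref{eq:twist} gives $T_i(b_{mi})=b_{m,i+1}$ and $T_i(b_{im})=b_{i+1,m}$, and
these four loops meet $[i,i+1]$ once. Thus $T_i(d_{mi})=d_{m,i+1}$, and \eqref{eq:twist} holds for
$c=d_{mi}$ and for $c=d_{m,i+1}$. In each case two of its three terms lie in $J$, hence so does the
third.

Next, \eqref{eq:bigon} gives
\begin{align*}
[46]\,b_{64}&=qs_{1234}+\bq s_{6123}+s_{123}+\partial,\\
[46]\,b_{46}&=q[56]^2+\bq[45]^2-\alpha+s_{456}.
\end{align*}
Modulo $J$ the left sides agree, $s_{1234}=b_{56}b_{65}\equiv[56]^2$, and $s_{6123}\equiv[45]^2$.
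Hence $s_{456}-s_{123}\equiv\partial+\alpha$. So $J'$ is generated by $J$ and $\partial+\alpha$, and
is also invariant. It therefore contains the difference of any two neighbors.

A generic isotopy of a simple loop in $\widehat\Sigma$ passes through $\infty_+$ finitely many times,
and each passage replaces the loop by a neighbor. So simple loops in $\Sigma$ that are isotopic in
$\widehat\Sigma$ agree modulo $J'$. Send each multicurve of $\widehat\Sigma$ to the product of its
components, drawn in $\Sigma$. This is a well-defined linear map
$\Sk(\widehat\Sigma)\to\Sk(\Sigma)/J'$. As $\partial+\alpha\in J'$, it is inverse to the natural map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Theorem \ref{thm:one} and Lemma \ref{lem:kernel}, we must show that in $\Sk(\Sigma)$ the $16$
relations generate the ideal $J'$.

By \eqref{eq:bigon}, $s_{123}=t_{12}t'_{12}-\bq t_1^2-qt_2^2+\alpha$, and $s_{456}=\sigma(s_{123})$.
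So \eqref{eq:S0} says that $s_{123}=s_{456}$.

Up to symmetry, the pairs of vertices are $56$, $46$, $36$, $25$, $24$, $34$. By \eqref{eq:P6} and
\eqref{eq:P3}, the relations \eqref{eq:S56} and \eqref{eq:S46} say that $d_{56}=0$ and $d_{46}=0$. By
the expansions in Section \ref{sec:verify}, the relations \eqref{eq:S36}, \eqref{eq:S25},
\eqref{eq:S24} are unit multiples of
\[
[6123]=\sigma[6123],\qquad[5612]=\sigma[5612],\qquad[45612]=[234],
\]
that is, of $d_{36}=0$, $d_{25}=0$, $d_{24}=0$. With their listed images, these five relations account
for all the $d_{mn}$ except $d_{34}$ and $d_{61}=\sigma(d_{34})$.

Work modulo the thirteen $d_{mn}$ already obtained. By \eqref{eq:split},
\begin{align*}
b_{43}&=vt_3b_{53}-v^3t_{34}b_{63}+q^2[4123],&
[4123]&=\bv t'_{12}t_{24}-\bv^3t_2t_{124}+\bq^2t_{14},\\
b_{53}&\equiv[345]=\bv t_3t_{14}-\bq t_{134},&
b_{63}&\equiv[3456]=\bv t'_{34}t_{14}-\bv t_{134}t_4+t_{13}.
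\end{align*}
Since $b_{34}=t_{14}$, it follows that
\[
\bq d_{34}\equiv t_{34}t'_{34}t_{14}-t_{34}t_{134}t_4+vt_{34}t_{13}-\bq t_3^2t_{14}
+\bv^3t_3t_{134}-vt'_{12}t_{24}+\bv t_2t_{124}.
\]
The image of \eqref{eq:S56} under $\sigma\tau$, followed by \eqref{eq:C1}, gives
\[
t_{34}t_{134}t_4\equiv(qt_4t_{14}+\bq t_3t_{13}+2t_1)t_4
=qt_4^2t_{14}+t_3t_4t_{13}+(\bv^3-v)t_3t_{134}+2t_1t_4.
\]
Substituting this and using $t_3t_4-vt_{34}=\bv t'_{34}$, we find that $\bq d_{34}$ is congruent to the
left side of \eqref{eq:S34} minus its right side. Applying $\sigma$ deals with $d_{61}$.
\end{proof}

\end{document}
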